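\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cp}{{\cup}}
\newcommand{\ca}{{\cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\begin{document}

\title[On calibrated simple modules]{On calibrated simple modules for affine Brauer and BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the calibrated simple modules for the affine BMW algebra and for its degenerate version, and give each of them a basis of up-down tableaux. The ground field is algebraically closed of characteristic different from $2$, and the only restriction on the parameters is $q^4\neq 1$. In particular we determine the completely splittable modules for the Brauer algebra in odd characteristic and for the BMW algebra at roots of unity.
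\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Young's seminormal form depends on the fact that, over the complex field, the Jucys--Murphy elements of the symmetric group are diagonalisable on every simple module. In positive characteristic this fails. The simple modules for which it remains true were found by Kleshchev \cite{K1}, who called them completely splittable.

The same question can be asked for the (degenerate) affine Hecke algebra $H_n$ of type $A$, with its commuting generators $X_1,\ldots,X_n$. A module is \emph{calibrated} if it has a finite basis of common eigenvectors for these elements. Cherednik \cite{Ch} and Ram \cite{Ra} showed that the calibrated simple modules are indexed by skew shapes, and Ruff \cite{Ru} treated the modular case. There are now similar classifications for simply laced KLR algebras \cite{KR}, affine Hecke--Clifford algebras \cite{Wa} and periplectic Brauer algebras \cite{IN}.

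Here we consider the centraliser algebras of orthogonal and symplectic type. These are the Brauer algebra and the Birman--Murakami--Wenzl (BMW) algebra, together with their affine versions, due to Nazarov \cite{N} and to Orellana and Ram \cite{OR}. We write $W_n$ for either affine algebra. It has generators $T_i$, $E_i$, $X_i$, and its quotient by the $E_i$ is $H_n$. Its simple modules $L_n(K)$ are labelled by simple $H_{n-2f}$-modules $K$, where $0\leq f\leq n/2$.

\subsection{} Several families of calibrated $W_n$-modules are known. For generic parameters, seminormal forms were given in \cite{N,LR} for the finite algebras (see also \cite{IO}) and in \cite{AMR,RX} for the cyclotomic quotients. Orellana and Ram obtained calibrated modules from finite dimensional representations of quantum groups.

At non-semisimple parameters, Wenzl \cite{W1,W2} studied the quotient of the finite algebra by the radical of the Markov trace. Its simple modules are indexed by `permissible' partitions and have bases of walks \cite{RW}. De Visscher and Martin \cite{DM} described the restriction of every simple module for the complex Brauer algebra, and used the semisimple case of their rule, which goes back to \cite{CDM}, to recover these walk bases. Their rule decides which restrictions are semisimple for that algebra. For the affine algebras, and for the finite ones in positive characteristic or at roots of unity, we know of no earlier determination of the calibrated simple modules.

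\subsection{} Our main aim is to classify the calibrated simple $W_n$-modules. Each skew shape $\mu$ has an explicit rational function $\Phi_\mu(u)$, which comes from Nazarov's recursion for the central elements. We prove in Theorem \ref{main} that, for $f\geq 1$, the module $L_n(K)$ is calibrated precisely when $K$ belongs to a skew shape $\lambda$ such that
\begin{quote}
for every subshape $\mu$ of $\lambda$, the poles of $\Phi_\mu$ outnumber its zeros by at most one in every window of at most $f$ consecutive contents.
\end{quote}
There are two adjustments, for self-conjugate contents and for windows which close up into a cycle. The exact condition is Definition \ref{perm}. The result holds in every characteristic other than $2$, and for all parameters with $q^4\neq1$. We do not treat the excluded cases.

The classification passes to all cyclotomic quotients, and for the finite algebras it has a particularly short form (Theorem \ref{finite}). Consider for instance the Brauer algebra $B_n(\delta)$ in odd characteristic $p$, and a simple module which does not come from the symmetric group. If $\delta\in\mathbb{F}_p^\times$, it is calibrated if and only if it factors through the Markov trace quotient. If $\delta\notin\mathbb{F}_p$, it is calibrated if and only if its label $\lambda\vdash n-2f$ satisfies $f+\max(1,\lambda_1+\lambda^T_1)\leq p$.

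\subsection{Structure of the paper.} Section 2 sets up the diagram category containing the algebras $W_n$ and recalls how bubbles are evaluated in it. Section 3 is combinatorial. There we define $f$-permissible shapes and show how this notion behaves when a box is added or removed. In Section 4 we prove that the simple modules labelled by permissible shapes have semisimple restriction, and identify the summands. Section 5 contains the classification, the walk bases, and the application to the finite algebras.

\section{Diagrammatic setting}

\subsection{Parameters.} Let $F$ be an algebraically closed field of characteristic different from $2$. We treat two cases together. In the \emph{quantum} case we fix $q,\rho\in F^\times$ with $q^4\neq 1$ and put $z=q-q^{-1}$. In the \emph{degenerate} case we put $\rho=1$. We use the following notation.
$$\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
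 & \mbox{degenerate} & \mbox{quantum}\\ \hline
G,\ P & F,\ F[u] & F^\times,\ F[u,u^{-1}]\\
\bar a,\ a^{\pm} & -a,\ a\pm1 & a^{-1},\ q^{\pm2}a\\
\varphi(u) & u-\frac12 & \frac{1}{\rho z}-\frac{u^2}{u^2-1}\\
\Theta(u) & \frac14-u^2 & \frac{(u^2-q^2)(u^2-q^{-2})}{z^2(u^2-1)^2}
\end{array}$$
For $p\in P$ we write $\bar p(u)=p(\bar u)$. The elements of $G$ are called \emph{letters}. By an \emph{orbit} we mean an orbit of the bijection $a\mapsto a^+$. All orbits have the same size $e$, and $3\leq e\leq\infty$.

We put $\ip{a}{b}=2$ if $a=b$, $\ip{a}{b}=-1$ if $b=a^\pm$, and $\ip{a}{b}=0$ otherwise. In the last two cases we say respectively that $a$ and $b$ are \emph{adjacent} and that they \emph{commute}. Note that $\ip{a}{b}=\ip{b}{a}=\ip{\bar a}{\bar b}$. A letter $a$ is \emph{fixed}, \emph{special} or \emph{ordinary} according as $\ip{a}{\bar a}=2$, $-1$ or $0$. Thus the fixed letters are $0$ (resp. $\pm1$) and the special letters are $\pm\frac12$ (resp. $\pm q^{\pm1}$).

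\subsection{The diagram category.} We use the affine Brauer category \cite{RS} in the degenerate case and the affine Kauffman category \cite{GRS} in the quantum case. The objects are $0,1,2,\ldots$, and the morphisms are spanned by Brauer diagrams (resp. framed tangles) carrying dots. Write $T_i$ for the crossing of strands $i$ and $i+1$, $X_i$ for a dot on strand $i$, and $\cp_i$, $\ca_i$ for the cup and the cap in positions $i,i+1$. Put $E_i=\cp_i\ca_i$. Generators on disjoint strands commute, and in the quantum case the dots are invertible. We have $T_i^{-1}=T_i$ (resp. $T_i^{-1}=T_i-z(1-E_i)$) and
\begin{gather}
T_i\cp_i=\rho^{-1}\cp_i,\qquad \ca_iT_i=\rho^{-1}\ca_i,\qquad \ca_{i\pm1}\cp_i=1,\label{twist}\\
p(X_i)\cp_i=\bar p(X_{i+1})\cp_i,\qquad \ca_i\,p(X_i)=\ca_i\,\bar p(X_{i+1})\qquad(p\in P),\label{slide}\\
X_{i+1}T_i-T_iX_i=\begin{cases}1-E_i&\mbox{(degenerate)}\\ zX_{i+1}(1-E_i)&\mbox{(quantum).}\end{cases}\label{skein}
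\end{gather}
Relations (\ref{twist}) and (\ref{slide}) give
\begin{equation}\label{zigzag}
\ca_i\,p(X_{i+1})\,\cp_{i+1}=\bar p(X_i),
\end{equation}
and (\ref{skein}) gives the following source of Jordan blocks.

\begin{lem}\label{jordan}
Suppose that $T_i,E_i,X_i,X_{i+1}$ act on a vector space subject to (\ref{skein}). Let $v\neq0$ satisfy $E_iv=0$ and $X_iv=X_{i+1}v=av$ with $a\in G$. Then $(X_{i+1}-a)T_iv$ is a non-zero multiple of $v$.
\end{lem}

Fix a linear form $\omega:P\to F$. Let $\calA$ be the category obtained by setting the leftmost bubble $\ca_1p(X_1)\cp_1$ equal to $\omega(p)$ for all $p\in P$. We assume that $\omega$ is admissible in the sense of \cite{AMR,GRS}, since otherwise the relations of the affine algebra force $E_i=0$. We need two facts from \cite{RS,GRS}.
\begin{itemize}
\item[(A1)] The algebra $W_n=\End_\calA(n)$ is the degenerate affine BMW algebra (resp. the affine BMW algebra) with parameters $\omega(u^k)$, and $W_0=F$.
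\item[(A2)] Every morphism is a linear combination of composites $hdh'$, where $d$ is an undotted diagram and $h,h'$ are monomials in the dots (Laurent monomials in the quantum case).
\end{itemize}

Suppose that $E_1$ is non-zero on some finite dimensional $W_n$-module, and let $p$ be the minimal polynomial of $X_1$ on it. Then $\omega(pP)=0$. Hence nothing is lost in assuming, as we do from now on, that $\ker\omega$ contains a non-zero ideal of $P$.

\subsection{Simple modules and restriction.} An $\calA$-module $M$ is a linear functor from $\calA$ to vector spaces, and we denote its value at $j$ by $M_j$. By the usual theory of idempotent truncation, if $L$ is a simple $\calA$-module then each $L_n$ is zero or simple, and every simple $W_n$-module comes from exactly one simple $L$.

The restriction functor $R$ is given by $(RM)_j=M_{j+1}$, where a morphism acts after a strand has been added on its right. The operators $\bar X_{j+1}$ define an endomorphism $y$ of $RM$, and we write $R_aM$ for the kernel of $y-a$. (See \cite{BSW} for the general theory of such eigenspace functors, which we will not need.) The maps $\cp_{j+1}:M_j\to M_{j+2}$ and $\ca_{j+1}:M_{j+2}\to M_j$ define homomorphisms $M\to R^2M\to M$, and these make $R$ self-adjoint.

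\begin{lem}\label{generate}
Let $L$ be a simple $\calA$-module with $RL\neq0$ and $L_m\neq0$.\\
(i) The map $L\to R^2L$ is injective and the map $R^2L\to L$ is surjective.\\
(ii) Every non-zero submodule $N$ of $RL$ satisfies $\ca_{m+1}N_{m+1}=L_m$.\\
(iii) The module $RL$ is generated by $\cp_{m+1}L_m\subseteq(RL)_{m+1}$.
\end{lem}

\begin{proof}
For $v\in L_{j+1}$ we have $v=\ca_{j+1}\cp_{j+2}v=\ca_{j+2}\cp_{j+1}v$. The first equality shows that $L\to R^2L$ is non-zero, and the second that $RN\to L$ is non-zero. As $L$ is simple, (i) and (ii) follow. Now let $N$ be generated by $\cp_{m+1}L_m$. The preimage of $RN$ under $L\to R^2L$ is non-zero, so it is $L$. The first equality then gives $N=RL$.
\end{proof}

Part (i) shows that $E_{j+1}L_{j+2}\cong L_j$. So a non-zero $L_m$ is an $H_m$-module exactly when $m$ is the lowest degree of $L$. For a finite dimensional simple $H_m$-module $K$, let $L(K)$ be the simple $\calA$-module with $L(K)_m=K$, and put $L_n(K)=L(K)_n$. Every finite dimensional simple $W_n$-module is isomorphic to $L_n(K)$ for a unique $K$, and then $n=m+2f$ with $f\geq0$. Conversely, $L_{m+2f}(K)\neq0$ unless $RL(K)=0$, which can only happen when $m=0$ and $\omega=0$.

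\subsection{Bubbles.} Our assumption on $\omega$ implies that $Z(u)=\sum_{k\geq0}\omega(u^k)u^{-k-1}$ is a rational function with all its poles in $G$. Put $\Phi=uZ+\varphi$. Admissibility gives $\Phi(u)\Phi(\bar u)=\Theta(u)$, see \cite{AMR,DRV}. For a letter $a$ define
$$g_a(u)=\frac{(u-a)^2(u-\bar a^{+})(u-\bar a^{-})}{(u-\bar a)^2(u-a^{+})(u-a^{-})},$$
so that $g_{\bar a}(u)=g_a(\bar u)=g_a(u)^{-1}$. For a word $w=(a_1,\ldots,a_m)$ define $\Phi_w$ and $Z_w$ by
$$\Phi_w=\Phi\, g_{a_1}\cdots g_{a_m}=uZ_w+\varphi .$$
Then
\begin{equation}\label{functional}
\Phi_w(u)\Phi_w(\bar u)=\Theta(u).
\end{equation}
The function $Z_w$ vanishes at infinity and has all its poles in $G$ (in the quantum case because $g_a(0)=1$). Let $Q_w$ be its denominator, and put
$$\omega_w(p)=\sum_{a\in G}\Res_a(pZ_w)\qquad(p\in P).$$
The largest ideal of $P$ contained in $\ker\omega_w$ is $Q_wP$.

The following is the recursion of Nazarov \cite{N} and of Beliakova and Blanchet \cite{BB}. See \cite[Section 3]{DRV} for both cases in our conventions, and \cite{SW} for a diagrammatic treatment.

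\begin{prop}\label{bubble}
Let $M$ be an $\calA$-module and let $v\in M_m$ satisfy $X_iv=a_iv$ for $1\leq i\leq m$. Then $\ca_{m+1}\,p(X_{m+1})\,\cp_{m+1}v=\omega_w(p)v$ for all $p\in P$.
\end{prop}

(In the quantum case the recursion evaluates the non-negative powers of the dot. The admissibility relation holds in every region of a diagram and determines the negative powers from these. By (\ref{functional}) the form $\omega_w$ satisfies that relation.)

A bubble on the right defines an endomorphism of $M$. So if $M$ is simple and $v\neq0$, it acts by the scalar $\omega_w(p)$ in every degree.

\section{Shapes, poles and windows}

\subsection{Shapes and Hecke algebra modules.} Two words are \emph{equivalent} if one is obtained from the other by repeatedly swapping consecutive letters which commute. A \emph{shape} is an equivalence class in which no word has consecutive letters of the form $(a,a)$ or $(a,a^\pm,a)$. When $e=\infty$, a shape is the set of content sequences of the standard tableaux on a family of skew Young diagrams.

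We write $|\lambda|$ for the length of the words in $\lambda$. A \emph{subshape} of $\lambda$ is the class of an initial segment of one of its words. A letter $b$ is \emph{removable} if some word of $\lambda$ ends in $b$. Deleting this last letter from all such words gives a shape $\lambda-b$. As $\Phi_w$, $Z_w$, $Q_w$ and $\omega_w$ depend only on the class of $w$, we also index them by shapes.

A \emph{weight} of a module is the sequence of eigenvalues of $X_1,X_2,\ldots$ on a common eigenvector. We state the classification of \cite{Ch,Ra,Ru} in the form given in \cite[Section 3]{KR}, which applies to $H_m$ through the isomorphism of \cite{BK}.

\begin{thm}\label{hecke}
The calibrated simple $H_m$-modules $D^\lambda$ are indexed by the shapes of size $m$. The weights of $D^\lambda$ are the words in $\lambda$, each with multiplicity one. For removable $b$, the $b$-eigenspace of $X_m$ on $D^\lambda$ is isomorphic to $D^{\lambda-b}$.
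\end{thm}

We write $L(\lambda)$ and $L_n(\lambda)$ for $L(D^\lambda)$ and $L_n(D^\lambda)$. We also need three standard facts about finite dimensional modules for affine Hecke algebras \cite{G,K2}.
\begin{itemize}
\item[(H1)] The set of weights of a module is closed under equivalence.
\item[(H2)] If $a$ and $b$ are adjacent and a module has a weight ending in $(a,b,a)$, then it has a weight ending in $(a,a,b)$ or in $(b,a,a)$.
\item[(H3)] Let $\ind(D^\lambda\otimes a)$ be the $H_{m+1}$-module induced from $D^\lambda$ with $X_{m+1}$ acting as $a$. Its generalised weights, with multiplicity, are obtained by inserting $a$ in all positions in the words of $\lambda$.
\end{itemize}

\subsection{Some properties of the poles.} For a letter $c$ which is not fixed, let $d_w(c)$ be the order of the pole of $\Phi_w$ at $c$, with zeros counted negatively. Then $c$ is a pole of $Z_w$ if and only if $d_w(c)>0$, and in that case its order is $d_w(c)$.

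\begin{lem}\label{poles}
Let $w$ be a word and $a$ a letter. If $c$ is not fixed then\\
(i) $d_w(c)+d_w(\bar c)=\ip{c}{\bar c}$, and so $c$ and $\bar c$ are not both poles of $Z_w$;\\
(ii) $d_{wa}(c)=d_w(c)-\ip{a}{c}+\ip{\bar a}{c}$;\\
(iii) $d_w(c)+d_{wc}(\bar c)=2$.\\
If $c$ is fixed then\\
(iv) $Z_w$ has at most a simple pole at $c$, and $c$ is a pole of exactly one of $Z_w$, $Z_{wa}$ if and only if $a$ is adjacent to $c$.
\end{lem}

\begin{proof}
The function $\Theta$ has simple zeros at the special letters, and neither zeros nor poles at the ordinary ones. So (i) follows from (\ref{functional}). Part (ii) is read off from $g_a$, and (iii) follows from (i) and (ii).

Let $c$ be fixed. By (\ref{functional}) we have $\Phi_w(0)=\pm\frac12$ in the degenerate case, while in the quantum case $\Phi_w$ has a simple pole at $c$ with residue $\pm\frac12$. In both cases $\Phi_w/\varphi$ takes the value $\pm1$ at $c$. The function $Z_w=(\Phi_w-\varphi)/u$ is regular at $c$ if this value is $1$, and has a simple pole otherwise. Finally, direct substitution gives $g_a(c)=-1$ if $a$ is adjacent to $c$, and $g_a(c)=1$ if not.
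\end{proof}

\begin{lem}\label{residue}
If a special letter $a$ is a simple pole of $Z_w$, then
$$\Res_aZ_w\cdot\Res_{\bar a}Z_{wa}=2.$$
\end{lem}

\begin{proof}
By Lemma \ref{poles}(iii) the second pole is also simple. We have $\Phi_w(u)\Phi_{wa}(\bar u)=\Theta(u)/g_a(u)$, so the product is the limit of
$$\frac{(u-a)(\bar u-\bar a)\,\Theta(u)}{a\bar a\,g_a(u)}$$
as $u\to a$. In the two cases this equals
$$\lim_{u\to a}\frac{4u^2-1}{(u+a)^2-1}\qquad\mbox{and}\qquad
\lim_{u\to a}\frac{(u^2-q^2)(u^2-q^{-2})}{(au-q^2)(au-q^{-2})}.$$
For $a=\pm\frac12$ (resp. $a^2=q^{\pm2}$) one factor $u-a$ cancels, and the value is $2$.
\end{proof}

\subsection{Permissible shapes.} A \emph{window} is a finite non-empty set $I=\{a,a^+,a^{++},\ldots\}$ of consecutive letters with $I\cap\bar I=\emptyset$. When $e$ is finite a window may be a whole orbit. Put $d_w(I)=\sum_{c\in I}d_w(c)$ and $\ip{a}{I}=\sum_{c\in I}\ip{a}{c}$. We say that $I$ is \emph{critical} for $w$ if $d_w(I)\geq2$, or if $I$ is an orbit and $d_w(I)\geq1$.

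\begin{defn}\label{perm}
Let $f\geq1$. A shape $\lambda$ is $f$-permissible if the following hold.\\
(P1) In every word $(a_1,\ldots,a_m)$ of $\lambda$, each fixed letter $a_k$ is a pole of $Z_{(a_1,\ldots,a_{k-1})}$.\\
(P2) No subshape of $\lambda$ (including $\emptyset$ and $\lambda$) has a critical window with at most $f$ elements.\\
Every shape is $0$-permissible. We say permissible for $1$-permissible.
\end{defn}

For $f=1$, condition (P2) says that $Z_\mu$ has only simple poles for every subshape $\mu$. Subshapes of $f$-permissible shapes are $f$-permissible.

\begin{defn}\label{addable}
Let $\lambda$ be permissible. A pole $a$ of $Z_\lambda$ is addable if either\\
(i) $a$ is not special and no word of $\lambda$ ends in $\bar a$, or\\
(ii) $a$ is special and no word of $\lambda$ ends in $(a,\bar a)$.\\
We then write $\lambda+a$ for the class of $wa$, where $w\in\lambda$.
\end{defn}

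So for each pole $a$, either $a$ is addable or $\bar a$ is removable. Both can hold only if $a$ is special.

\begin{lem}\label{remove}
Let $\lambda$ be permissible and $b$ removable. Then $\bar b$ is a pole of $Z_\lambda$, and $b$ is addable to $\lambda-b$.
\end{lem}

\begin{proof}
Put $\mu=\lambda-b$. If $b$ is fixed, it is a pole of $Z_\mu=Z_\lambda$ by (P1). Otherwise $d_\mu(b)=d_\lambda(\bar b)=1$, by Lemma \ref{poles}(iii) and (P2). So in all cases $b$ is a pole of $Z_\mu$ and $\bar b$ is a pole of $Z_\lambda$.

Suppose that $b$ is not addable to $\mu$. If $b$ is fixed or special then a word of $\lambda$ ends in $(b,b)$ or $(b,\bar b,b)$, which is impossible in a shape. If $b$ is ordinary then a word of $\lambda$ ends in the commuting letters $(\bar b,b)$. Both are then removable, so both are poles of $Z_\lambda$. This contradicts Lemma \ref{poles}(i).
\end{proof}

Every word in $\lambda+a$ has the form $w'aw''$, where $w'w''\in\lambda$ and $a$ commutes with each letter of $w''$.

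\begin{lem}\label{add}
Let $\lambda$ be permissible and $a$ addable.\\
(i) For $w'aw''$ as above, $a$ is a pole of $Z_{w'}$ and $\bar a$ commutes with each letter of $w''$.\\
(ii) The class $\lambda+a$ is a shape and satisfies (P1).\\
(iii) Every subshape of $\lambda+a$ is either a subshape of $\lambda$, or the class of a word $wa$ such that $w$ lies in a subshape of $\lambda$ and $a$ is a pole of $Z_w$.
\end{lem}

\begin{proof}
(i) For fixed $a$ this follows from Lemma \ref{poles}(iv). Otherwise we use induction on the length of $w''$. Let $c$ be its first letter. By induction $d_{w'c}(a)=1$, and $\bar a$ commutes with the later letters. Lemma \ref{poles}(ii) gives $d_{w'}(a)=1-\ip{\bar a}{c}$, so $\ip{\bar a}{c}\geq0$ by (P2). If $c=\bar a$, then $a$ is ordinary and $\bar a$ is removable from $\lambda$, contrary to Definition \ref{addable}. Hence $\ip{\bar a}{c}=0$ and $d_{w'}(a)=1$.

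(ii) Suppose that $w'aw''$ contains a forbidden pattern. Since $w'w''\in\lambda$, the pattern involves the displayed letter $a$. It must end there, because consecutive letters of a forbidden pattern do not commute.

If $w'$ ends in $a$, then $a$ and $\bar a$ are poles of $Z_{w'}$ by (i) and Lemma \ref{remove}. So $a$ is fixed. It is also removable from $\lambda$, a contradiction.

Otherwise $w'=w_0ab$ with $b$ adjacent to $a$. Then $a$ is a pole of both $Z_{w_0}$ and $Z_{w'}$. By Lemma \ref{poles}(iv) it is not fixed, and so
$$0=d_{w'}(a)-d_{w_0}(a)=-1+\ip{\bar a}{a}+\ip{\bar a}{b}.$$
This forces $b=\bar a$, so $a$ is special. By (i) the pair $(a,\bar a)$ can be moved to the end of $w'w''$, which again contradicts Definition \ref{addable}.

Thus $\lambda+a$ is a shape. Condition (P1) holds for the letters of $w'$ by assumption, and for the displayed $a$ by (i). It holds for the letters of $w''$ by Lemma \ref{poles}(iv), since none of them is adjacent to $a$.

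(iii) An initial segment of $w'aw''$ which contains the displayed letter is equivalent to $w'w_1a$, where $w''=w_1w_2$. Apply (i) to the word $w'w_1aw_2$.
\end{proof}

The next result is the combinatorial half of the classification.

\begin{prop}\label{recursion}
Let $\lambda$ be permissible and $f\geq1$. Then $\lambda$ is $f$-permissible if and only if $\lambda-b$ is $f$-permissible for every removable $b$ and $\lambda+a$ is $(f-1)$-permissible for every addable $a$.
\end{prop}

\begin{proof}
We first show that for any window $I$,
\begin{equation}\label{apart}
\ip{\bar c}{c'}=0\qquad\mbox{for all distinct $c,c'\in I$.}
\end{equation}
By symmetry we may assume that $c$ comes before $c'$, so that $c^+$ and $(c')^-$ lie in $I$. As $\bar c\notin I$, the only case to exclude is $\bar c=(c')^+$. But this gives $\overline{c'}=c^+\in I$, which is impossible.

Suppose that $\lambda$ is $f$-permissible. Then so is each $\lambda-b$. By Lemma \ref{add} it is enough to prove the following claim: if $a$ is a simple pole of $Z_w$ and $I$ is critical for $wa$, then $w$ has a critical window with at most $|I|+1$ elements. We have
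$$d_{wa}(I)=d_w(I)-\ip{a}{I}+\ip{\bar a}{I}.$$
We may assume that $d_{wa}(I)>d_w(I)$, as otherwise $I$ itself will do. Then $a$ is not fixed, $I$ is not an orbit, and $d_{wa}(I)\geq2$.

\noindent\textbf{Case 1}: $\ip{\bar a}{I}>0$. Here $\bar a$ is an end of $I$. Put $I'=I\setminus\{\bar a\}$. As $d_{wa}(\bar a)=1$ we have $d_{wa}(I')\geq1$, and in particular $I'$ is non-empty. Now $\ip{\bar a}{I'}=-1$, and $\ip{a}{I'}=0$ by (\ref{apart}). Hence $d_w(I')=d_{wa}(I')+1\geq2$.

\noindent\textbf{Case 2}: $\ip{\bar a}{I}\leq0$. Here $\ip{a}{I}<0$, so $a$ lies outside $I$ and is adjacent to some $c\in I$. If $\bar a$ were in $I$, then (\ref{apart}) would give $c=\bar a$. This would make $\bar a$ an end of $I$, and put us in Case 1. So $\bar a\notin I$, and $I'=I\cup\{a\}$ is a window. We have
$$d_w(I')=1+d_{wa}(I)+\ip{a}{I}-\ip{\bar a}{I}\geq3+\ip{a}{I}.$$
Either $\ip{a}{I}=-1$, or $\ip{a}{I}=-2$ and $I'$ is an orbit. In both cases $I'$ is critical for $w$. This proves the claim.

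Conversely, suppose that the shapes $\lambda-b$ and $\lambda+a$ are as stated. Then (P2) holds for all proper subshapes of $\lambda$. Suppose that $\lambda$ has a critical window $I$ with $|I|\leq f$, and choose $I$ of minimal size. As $\lambda$ is permissible we have $|I|\geq2$.

If $I$ is an orbit, choose any $a\in I$ with $d_\lambda(a)=1$. Otherwise let $a$ be an end of $I$, so that $d_\lambda(a)=1$ by minimality. Put $\nu=\lambda+a$ if $a$ is addable, and $\nu=\lambda-\bar a$ if not. In both cases $\Phi_\nu=\Phi_\lambda g_a$ and $\nu$ is $(f-1)$-permissible. For the window $I'=I\setminus\{a\}$, equation (\ref{apart}) gives
$$d_\nu(I')=d_\lambda(I)-1-\ip{a}{I'}.$$
Here $\ip{a}{I'}$ is $-2$ if $I$ is an orbit and $-1$ otherwise. So $d_\nu(I')\geq2$ with $|I'|\leq f-1$, a contradiction.
\end{proof}

\section{Restriction of permissible simple modules}

Throughout this section $\lambda$ is a permissible shape of size $m$. We put $K=D^\lambda$ and $L=L(\lambda)$.

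\subsection{The last dot.} We abbreviate $T=T_{m+1}$, $E=E_{m+1}$, $X=X_{m+1}$ and $X'=X_{m+2}$. Consider the subspaces of $L_{m+2}$ given by
\begin{align*}
J&=\textstyle\sum_{p\in P}p(X)\cp_{m+1}K,\\
J'&=\{v\in L_{m+2}\,:\,\ca_{m+1}\,p(X)v=0\mbox{ for all }p\in P\}.
\end{align*}
Both are stable under $W_m$ and under $p(X)$ and $p(X')$ for $p\in P$. The operator $E$ maps $L_{m+2}$ into $J$ and kills $J'$. By (\ref{skein}), the element $p(X')T-Tp(X)$ is a linear combination of terms $h(1-E)h'$, where $h,h'$ are (Laurent) monomials in $X$ and $X'$. Together with (\ref{twist}), this shows that $J$ and $J'$ are also stable under $T^{\pm1}$.

\begin{prop}\label{minpoly}
We have $Q_\lambda(y)=0$ on $RL$. Hence $RL=\bigoplus_aR_aL$, where $a$ runs over the poles of $Z_\lambda$. Each of these summands is non-zero.
\end{prop}

\begin{proof}
Put $U=J\cap J'$. Write an element of $J$ as $v=\sum_ip_i(X)\cp_{m+1}k_i$, where the $k_i$ form a basis of $K$. Then $\ca_{m+1}p(X)v=\sum_i\omega_\lambda(pp_i)k_i$ by Proposition \ref{bubble}. It follows that
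$$U=\textstyle\sum_{p\in Q_\lambda P}\,p(X)\cp_{m+1}K .$$
Clearly $\ca_{m+1}U=0$. If $m\geq1$ we also have $\ca_mU=0$. Indeed, (\ref{zigzag}) gives $\ca_mp(X)\cp_{m+1}k=\bar p(X_m)k$. The operator $X_m$ is diagonalisable on $K$ and its eigenvalues are the removable letters $b$. For these $Q_\lambda(\bar b)=0$ by Lemma \ref{remove}.

We claim that every morphism from $m+2$ to $m$ kills $U$. As $U$ is stable under the dots, (A2) reduces this to undotted diagrams. Let $c_{ij}$ be the cap joining the points $i<j$ and passing over the strands between them. Every undotted diagram from $m+2$ to $m$ has an arc joining two points of its source. So (after using the skein relation in the quantum case) it is a linear combination of composites $d'c_{ij}$.

If $j\leq m$, then $c_{ij}$ commutes with the dotted cup and kills $K$, as $L_{m-2}=0$. If $j>m$, then $c_{ij}$ is one of
$$\ca_{m+1},\qquad\ca_m\beta,\qquad\ca_mT^{\pm1}\beta\qquad(\beta\in W_m).$$
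Each of these kills $U$, because $U$ is stable under $W_m$ and $T^{\pm1}$. This proves the claim.

The submodule of $L$ generated by $U$ therefore vanishes in degree $m$, and so $U=0$. Thus the homomorphism $L\to R^2L$ given on $L_j$ by $Q_\lambda(X_{j+1})\cp_{j+1}$ kills $K$, and hence is zero. By (\ref{zigzag}) we get $Q_\lambda(y)=0$. The polynomial $Q_\lambda$ has simple roots, which gives the decomposition.

Finally, let $\pi$ be a polynomial equal to $1$ at the pole $a$ and to $0$ at the other poles. If $R_aL=0$ then $\pi(y)=0$, and so $\omega_\lambda(\pi)=0$. But $\omega_\lambda(\pi)=\Res_aZ_\lambda\neq0$.
\end{proof}

Savage and Webster \cite{SW} proved a general result in the opposite direction, expressing the bubbles in terms of the minimal polynomial of the dot.

\begin{lem}\label{twostrand}
If $x\in(R_aL)_{m+1}$ is killed by a power of $X_{m+1}-\bar a$, then $X_{m+1}x=ax$. In particular $x=0$ unless $a$ is fixed.
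\end{lem}

\begin{proof}
We have $X'x=\bar ax$. The operators $T,E,X,X'$ act on $L_{m+2}/J$. There $E=0$, and $X'$ is diagonalisable by Proposition \ref{minpoly}. By Lemma \ref{jordan} this quotient has no non-zero vector on which both $X$ and $X'$ act as $\bar a$. Hence $x\in J$. On $J$ we have $X=y$ by (\ref{slide}).
\end{proof}

\subsection{The restriction rule.} The proof of the next lemma adapts the usual argument for the simplicity of the head of an induced module \cite{GV,K2}.

\begin{lem}\label{summand}
Let $N$ be a non-zero direct summand of $R_aL$ which vanishes in degrees less than $m+1$.\\
(i) The module $N_{m+1}$ is a quotient of $\ind(K\otimes a)$, and has $wa$ as a weight for every $w\in\lambda$.\\
(ii) If $a$ is not removable, then $N_{m+1}$ has no other weight ending in $a$, and $N$ is simple.\\
(iii) If $a$ is addable, then $N\cong L(\lambda+a)$.
\end{lem}

\begin{proof}
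Let $K'\subseteq N_{m+1}$ be the projection of $\cp_{m+1}K$ to $N$. It generates $N$ by Lemma \ref{generate}(iii). So $K'\cong K$ as a $W_m$-module, and $X_{m+1}$ acts on it as $a$ by (\ref{slide}). The $E_i$ act as zero on $N_{m+1}$ because $N$ vanishes in lower degrees. This gives (i).

Suppose that $a$ is not removable. By (H3), the generalised $a$-eigenspace of $X_{m+1}$ on $\ind(K\otimes a)$ is the generating copy of $K$. So the induced module has a unique simple quotient, and the generalised $a$-eigenspace of $X_{m+1}$ on $N_{m+1}$ is $K'$.

Let $N'$ be a non-zero submodule of $N$. By Lemma \ref{generate}(ii) the map $\ca_{m+1}$ is non-zero on $N'_{m+1}$, and by (\ref{slide}) it satisfies $\ca_{m+1}X_{m+1}=a\,\ca_{m+1}$ there. So $a$ is an eigenvalue of $X_{m+1}$ on $N'_{m+1}$. Hence $N'$ meets the simple $H_m$-module $K'$, and therefore $N'=N$. This gives (ii).

An addable letter $a$ is not removable. Otherwise $a$ and $\bar a$ would both be poles by Lemma \ref{remove}, so that $a=\bar a$, contrary to Definition \ref{addable}. By Lemma \ref{add}, Theorem \ref{hecke} and Frobenius reciprocity, the simple quotient of $\ind(K\otimes a)$ is $D^{\lambda+a}$. So (iii) follows from (ii).
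\end{proof}

\begin{thm}\label{restriction}
Let $\lambda$ be permissible and let $a$ be a pole of $Z_\lambda$. Then $R_aL(\lambda)$ is the direct sum of $L(\lambda-\bar a)$, present if $\bar a$ is removable, and $L(\lambda+a)$, present if $a$ is addable. Consequently
$$RL(\lambda)\cong\bigoplus_{b\ \mathrm{removable}}L(\lambda-b)\ \oplus\bigoplus_{a\ \mathrm{addable}}L(\lambda+a).$$
\end{thm}

\begin{proof}
The second statement follows from the first by Proposition \ref{minpoly} and Lemma \ref{remove}. We prove the first by induction on $m$. Note that the part of $R_aL$ in degrees less than $m+1$ is the $\bar a$-eigenspace of $X_m$ on $K$, placed in degree $m-1$ (and is zero if $m=0$).

\noindent\textbf{Case A}: $\bar a$ is not removable. Then $a$ is addable, and Lemma \ref{summand} with $N=R_aL$ gives $R_aL\cong L(\lambda+a)$.

In the remaining cases $\bar a$ is removable, and we put $\mu=\lambda-\bar a$. By Lemma \ref{remove} and induction, $L$ is a direct summand of $RL(\mu)$. As $R$ is self-adjoint, we obtain an injection $L(\mu)\to RL$ and a surjection $RL\to L(\mu)$. By Theorem \ref{hecke}, the module $D^\mu$ occurs exactly once in $(RL)_{m-1}=K$, namely as $(R_aL)_{m-1}$. So the injection has image in $R_aL$, and the composite of the two maps is non-zero. Hence
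$$R_aL\cong L(\mu)\oplus N,$$
where $N$ vanishes in degrees less than $m+1$.

\noindent\textbf{Case B}: $\bar a$ is removable and $a$ is not addable. We must show that $N=0$. If not, Lemma \ref{summand} applies to $N$.

If $a$ is ordinary, then $N_{m+1}$ has a weight ending in $(\bar a,a)$. By (H1) it has one ending in $\bar a$, which contradicts Lemma \ref{twostrand}.

If $a$ is fixed, then $N_{m+1}$ has a weight vector $v$ whose weight ends in $(a,a)$, and $E_mv=0$. By Lemma \ref{jordan} the vector $T_mv$ is killed by $(X_{m+1}-a)^2$ but not by $X_{m+1}-a$. This also contradicts Lemma \ref{twostrand}.

If $a$ is special, then $N_{m+1}$ has a weight ending in $(a,\bar a,a)$. By (H2) it has one ending in $(a,a,\bar a)$ or in $(\bar a,a,a)$. The former contradicts Lemma \ref{twostrand}. The latter contradicts Lemma \ref{summand}(ii), since $a$ is not removable by Lemmas \ref{remove} and \ref{poles}(i).

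\noindent\textbf{Case C}: $\bar a$ is removable and $a$ is addable. By Lemma \ref{summand}(iii) it is enough to show that $N\neq0$. Here $a$ is special and is not removable from $\mu$. So by induction we can identify $L$ with $R_{\bar a}L'$, where $L'=L(\mu)$. Then $L_j$ is the $a$-eigenspace of $X_{j+1}$ on $L'_{j+1}$, and
$$(R_aL)_j=\{v\in L'_{j+2}\,:\,X_{j+1}v=\bar av,\ X_{j+2}v=av\}.$$
Let $\pi$ be a polynomial equal to $1$ at $a$ and to $0$ at the other poles of $Z_\lambda$. Define $\pi'$ in the same way for the pole $\bar a$ of $Z_\mu$. Put $r=\Res_aZ_\lambda$ and $r'=\Res_{\bar a}Z_\mu$. The maps $\pi'(X_{j+1})\cp_{j+1}$ define a homomorphism $\iota:L'\to R_aL$, and $\ca_{j+1}\iota=r'$ on $L'_j$ by Proposition \ref{bubble}.

Suppose that $N=0$. Then $\iota$ is an isomorphism, so $\iota\,\ca_{j+1}=r'$ on $(R_aL)_j$. Take $0\neq k\in K\subseteq L'_{m+1}$, and put
$$x=\pi(X_{m+1})\cp_{m+1}k\in(R_aL)_{m+1}\subseteq L'_{m+3}.$$
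We have $\ca_{m+2}x=\pi(X_{m+1})k=k$, and hence
$$r'x=\pi'(X_{m+2})\cp_{m+2}k.$$
Now apply $\ca_{m+1}$. The left hand side becomes $r'rk$ by Proposition \ref{bubble}, and the right hand side becomes $\pi'(\bar a)k=k$ by (\ref{zigzag}). So $rr'=1$. But $rr'=2$ by Lemma \ref{residue}, and therefore $N\neq0$.
\end{proof}

\section{Calibrated simple modules}

\subsection{The classification.}

\begin{thm}\label{main}
Let $K$ be a finite dimensional simple $H_m$-module and let $n=m+2f$ with $f\geq0$. Then $L_n(K)$ is calibrated if and only if $K\cong D^\lambda$ for an $f$-permissible shape $\lambda$.

Hence, if $\omega\neq0$, the modules
$$L_n(\lambda),\qquad 0\leq f\leq n/2,\quad\mbox{$\lambda$ an $f$-permissible shape of size $n-2f$,}$$
form a complete set of pairwise non-isomorphic calibrated simple $W_n$-modules. If $\omega=0$, the same holds with $f=0$ only.
\end{thm}

\begin{proof}
We prove the first statement by induction on $n$, counting the zero module as calibrated. For $f=0$ it is Theorem \ref{hecke}, so let $f\geq1$.

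Suppose first that $K=D^\lambda$ with $\lambda$ permissible. By Theorem \ref{restriction}, the restriction of $L_n(\lambda)$ to $W_{n-1}$ is the direct sum of the modules $L_{n-1}(\lambda-b)$ and $L_{n-1}(\lambda+a)$, and $X_n$ acts on each of them by a scalar. So $L_n(\lambda)$ is calibrated if and only if all these summands are. By induction, this means that each $\lambda-b$ is $f$-permissible and each $\lambda+a$ is $(f-1)$-permissible. By Proposition \ref{recursion} it holds if and only if $\lambda$ is $f$-permissible.

It remains to show that if $L_n(K)$ is calibrated, then $K\cong D^\lambda$ with $\lambda$ permissible. Put $L=L(K)$. If $RL=0$ then $m=0$ and $Z=0$, and there is nothing to prove. Otherwise Lemma \ref{generate}(i) embeds $L_m$ and $L_{m+2}$ in $L_n$, compatibly with the dots. So both are calibrated, and $K\cong D^\lambda$ for some shape $\lambda$.

Let $b$ be removable. The submodule of $RL$ generated by $D^{\lambda-b}\subseteq(RL)_{m-1}$ has $L(\lambda-b)$ as a quotient. So $L_{n-1}(\lambda-b)$ is a subquotient of the restriction of $L_n$, and is calibrated. By induction $\lambda-b$ is permissible. Thus we only have to check that the poles of $Z_\lambda$ are simple, and that every removable fixed letter is one of them.

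The minimal polynomial $p$ of $X_{m+1}$ on $L_{m+2}$ has simple roots, and $\omega_\lambda(pP)=0$ by Proposition \ref{bubble}. So $Q_\lambda$ divides $p$, and the poles of $Z_\lambda$ are simple.

Let $a$ be fixed and removable, and take $0\neq k\in K$ with $X_mk=ak$. Let $\pi$ be a polynomial equal to $1$ at $a$ and to $0$ at every root of $p$ other than $a$. Put $v=\pi(X_{m+1})\cp_{m+1}k$. Then $X_{m+1}v=X_{m+2}v=av$. Also $\ca_mv=k$ by (\ref{zigzag}), so $v\neq0$. If $a$ were not a pole of $Z_\lambda$, we would have $\omega_\lambda(\pi)=0$ and hence $E_{m+1}v=0$. By Lemma \ref{jordan}, $X_{m+2}$ would then not be diagonalisable on $L_{m+2}$. So $a$ is a pole of $Z_\lambda=Z_{\lambda-a}$, and $\lambda$ is permissible.

For $\omega\neq0$, the second statement now follows from the labelling of simple modules in Section 2.3. If $\omega=0$ then $Z$ has no poles. So $\emptyset$ is the only permissible shape by Lemma \ref{remove}, and $RL(\emptyset)=0$ by Proposition \ref{minpoly}.
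\end{proof}

\subsection{Walk bases.} Let $\lambda$ be an $f$-permissible shape of size $n-2f$. An \emph{up-down tableau} is a sequence of shapes $t=(t_0,\ldots,t_n)$ with $t_0=\emptyset$ and $t_n=\lambda$, such that for each $k$ one of the following holds.
\begin{itemize}
\item We have $t_{k-1}=t_k-b$ with $b$ removable. In this case put $c_k(t)=b$.
\item We have $|t_k|<k$ and $t_{k-1}=t_k+a$ with $a$ addable. In this case put $c_k(t)=\bar a$.
\end{itemize}
By Proposition \ref{recursion} and descending induction, $t_k$ is $\frac12(k-|t_k|)$-permissible. So addable letters are defined wherever they are used.

\begin{cor}\label{basis}
(i) The module $L_n(\lambda)$ has a basis $\{v_t\}$ indexed by the up-down tableaux, with $X_kv_t=c_k(t)v_t$.\\
(ii) If $f\geq1$, then $Q_\emptyset(X_1)$ acts as zero on $L_n(\lambda)$.\\
(iii) A finite dimensional simple $W_n$-module is calibrated if and only if it is completely splittable, that is, its restriction to every $W_k$ is semisimple.
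\end{cor}

\begin{proof}
Repeated use of Theorems \ref{restriction} and \ref{hecke} gives (i), and shows that calibrated simple modules are completely splittable. Conversely, $X_1+\cdots+X_k$ (resp. $X_1\cdots X_k$) is central in $W_k$, and so is diagonalisable on a finite dimensional semisimple $W_k$-module. This gives (iii).

For (ii), let $k$ be maximal with $|t_k|=k$. Then $1\leq k<n$, and $t_k=t_{k+1}+a$ with $t_{k+1}$ permissible. As $t_1$ is a subshape of $t_k$, Lemmas \ref{add}(iii) and \ref{remove} show that $c_1(t)$ is a pole of $Z$.
\end{proof}

\begin{rem}
(i) Consider a cyclotomic quotient $W_n/(p(X_1))$. If $Q_\emptyset$ does not divide $p$, then $E_1$ vanishes in it. Otherwise all the modules in Theorem \ref{main} with $f\geq1$ factor through it, by Corollary \ref{basis}(ii). In either case $D^\lambda$ factors through it exactly when the first letter of every word of $\lambda$ is a root of $p$. This classifies the calibrated simple modules for every cyclotomic quotient.

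(ii) In contrast with the Hecke algebra case, weight spaces need not be one dimensional. For the complex Brauer algebra $B_3(2)$, the simple module labelled by one box has three up-down tableaux. Two of them have weight $(\frac12,-\frac12,\frac12)$, which reflects Case C in the proof of Theorem \ref{restriction}.
\end{rem}

\subsection{The Brauer and BMW algebras.} In the degenerate case let $\delta\in F$ and put $c=(\delta-1)/2$. In the quantum case put $\delta=1+(\rho-\rho^{-1})/z$ and $c=\rho$. Take $\omega(p)=\delta\,p(c)$, so that $Z=\delta/(u-c)$. Then $B_n=W_n/(X_1-c)$ is the Brauer algebra (resp. the BMW algebra), and the $X_i$ become its Jucys--Murphy elements \cite{N,OR}.

Closing all strands to the right defines the Markov trace $\tr$ on $W_n$, which factors through $B_n$. Let $\overline{B}_n$ be the quotient by the radical of the form $(x,x')\mapsto\tr(x'x)$.

A simple module killed by the $E_i$ is a module for the symmetric group or its Hecke algebra, and is covered by \cite{K1,Ru}. The others are described by the next result.

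\begin{thm}\label{finite}
Let $V$ be a simple $B_n$-module with $E_1V\neq0$.\\
(i) If $\delta=0$, then $V$ is not calibrated.\\
(ii) Suppose that $\delta\neq0$ and that $\delta\in\ZZ\cdot1_F$ (resp. $\rho\in\pm q^{\ZZ}$). Then $V$ is calibrated if and only if it is a $\overline{B}_n$-module, and this holds if and only if $V\cong L_n(\lambda)$ with $\lambda$ permissible.\\
(iii) For all other parameters, $V$ is calibrated if and only if $V\cong L_n(\lambda)$ for a partition $\lambda$ of $n-2f$ with
$$f+\max(1,\lambda_1+\lambda_1^T)\leq e.$$
\end{thm}

\begin{proof}
Part (i) is the case $\omega=0$ of Theorem \ref{main}.

(ii) The hypothesis says that $\bar c$ lies in the orbit of $c$, so this orbit is not a window. As $Z$ has only one pole, $\emptyset$ has no critical window at all. By Lemma \ref{remove}, every permissible shape is obtained from $\emptyset$ by adding addable letters. So Proposition \ref{recursion} shows that a permissible shape $\lambda$ is $f$-permissible for all $f$, and that each $\lambda+a$ is again permissible. By Theorem \ref{main}, $V$ is calibrated if and only if $V\cong L_n(\lambda)$ with $\lambda$ permissible.

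Now $L_{2n}(\emptyset)$ is the quotient of $\Hom_\calA(0,2n)$ by the radical of its pairing with $\Hom_\calA(2n,0)$. Bending the last $n$ strands identifies this pairing with the trace form on $W_n$. Hence $\overline{B}_n\cong(R^nL(\emptyset))_n$ as left $W_n$-modules. By Theorem \ref{restriction} this module is semisimple. Its summands are the $L_n(\lambda)$ such that $\lambda$ is reached from $\emptyset$ by $n$ additions and removals. These are the permissible shapes of sizes $n,n-2,\ldots$, which proves (ii).

(iii) Let $O$ be the orbit of $c$, so that $O\cap\bar O=\emptyset$. Give the box $(i,j)$ of a partition the content $c+j-i$ (resp. $cq^{2(j-i)}$), and put $h(\mu)=\max(1,\mu_1+\mu_1^T)$. Suppose that $h(\mu)\leq e$. Then distinct diagonals of $\mu$ have distinct contents, and these are adjacent only for consecutive diagonals. So the content sequences of the standard tableaux of $\mu$ form a shape, which we identify with $\mu$. Its subshapes are the partitions contained in $\mu$.

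By Lemma \ref{poles}(i), the function $d_\emptyset$ is $1$ at $c$ and $0$ on the rest of $O$. Lemma \ref{poles}(ii) and induction then show that, for $b\in O$, the integer $d_\mu(b)=-d_\mu(\bar b)$ is the number of addable boxes of content $b$ minus the number of removable ones. There are no poles of $Z_\mu$ outside $O\cup\bar O$.

Addable and removable boxes alternate along the rim, beginning and ending with the addable boxes on diagonals $-\mu_1^T$ and $\mu_1$. So no window in $\bar O$ is critical, and if $e=\infty$ there are no critical windows at all. Let $e$ be finite. For $\mu=\emptyset$ the only critical window is $O$. For $\mu\neq\emptyset$ the smallest one runs from the content of diagonal $\mu_1$ to that of diagonal $e-\mu_1^T$. In both cases the smallest critical window has $e-h(\mu)+1$ elements. As $h$ increases with $\mu$, a partition $\lambda$ with $h(\lambda)\leq e$ is $f$-permissible if and only if $f+h(\lambda)\leq e$.

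Finally, the addable letters of a permissible partition are the contents of its addable boxes, and adding one of them gives a partition with $h\leq e$. By Lemma \ref{remove} every permissible shape is therefore such a partition. The result follows from Theorem \ref{main}.
\end{proof}

\begin{example}
Take the Brauer algebra over $\CC$ with $\delta$ a non-zero integer. By \cite{W1} (see also \cite[Section 5]{DM}), the simple $\overline{B}_n$-modules are labelled by the partitions satisfying
$$\begin{array}{ll}
\lambda_1^T+\lambda_2^T\leq\delta&\mbox{if $\delta>0$,}\\
\lambda_1\leq-\delta/2&\mbox{if $\delta<0$ is even,}\\
\lambda_1+\lambda_2\leq2-\delta&\mbox{if $\delta<0$ is odd.}
\end{array}$$
Theorem \ref{finite} shows that the modules of Ram and Wenzl \cite{RW}, together with the Specht modules, are the only simple modules with a basis of Jucys--Murphy eigenvectors.
\end{example}

\end{document}
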